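# Exceptional times in dynamical critical first-passage percolation: the sharp criterion and the dimension spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider dynamical critical first-passage percolation on the triangular lattice, and let $a_k=F^{-1}(\frac12+2^{-k})$. Damron, Hanson, Harper and Lam showed that exceptional times exist if $\sum a_k=\infty$ and do not exist if $\sum k^{7/8}a_k<\infty$. We close this gap: there are no exceptional times whenever $\sum a_k<\infty$. When $\sum a_k=\infty$, we determine the typical growth rate of the passage time, the maximal rate over all times, and the Hausdorff dimension of the set of times with a prescribed rate. We also compute the upper Minkowski dimension of the exceptional set in the borderline case $a_k\sim\theta/k$.

## 1. Introduction

Realize the triangular lattice on $\mathbb Z^2$, and let $B(r)=\{v:\|v\|_\infty\le r\}$. Each site $v$ carries a uniform label $\omega_v(t)\in(0,1)$, resampled at rate one, independently over sites. Its weight is $\tau_v(t)=F^{-1}(\omega_v(t))$. Throughout,
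$$F(0^-)=0,\qquad F(0)=\tfrac12,$$
and there is no moment assumption. Let $T_t(0,\partial B(n))$ be the passage time from $0$ to $\partial B(n)$ at time $t$. Put
$$\rho_t=\lim_{n\to\infty}T_t(0,\partial B(n)),\qquad a_k=F^{-1}(\tfrac12+2^{-k})\quad(k\ge2).$$

### Previous results

At a fixed time, Damron, Lam and Wang [DLW] proved that $\rho<\infty$ a.s. if and only if $\sum a_k<\infty$. Under a moment condition, they also found the mean passage time up to constant factors. Yao [Y1], for Bernoulli weights, and Damron, Hanson and Lam [DHL], in general, proved
$$\frac{T(0,\partial B(n))}{\log n}\to\frac{\lim_k a_k}{2\sqrt3\pi}\quad\text{a.s.}$$
This identifies the leading term only when $\lim a_k>0$.

For the dynamical model, Damron, Hanson, Harper and Lam [DHHL] proved the following.

* If $\sum k^{7/8}a_k<\infty$, then a.s. $\rho_t<\infty$ for all $t$. Their proof allows an exponent slightly below $7/8$. With a conjectured arm exponent it would allow any exponent above $5/6$.
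* If $\sum a_k=\infty$, then $\{t:\rho_t<\infty\}$ has Hausdorff dimension $31/36$. The lower bound comes from [GPS1].
* If $\sum a_k=\infty$ and $x>0$, then for large $s$ the upper Minkowski dimension of $\{t\le s:\rho_t\le x\}$ is $31/36$ when $ka_k\to\infty$, and $1$ when $\liminf ka_k=0$. When $ka_k\to\theta\in(0,\infty)$, they obtained its limits as $x\to0$ and $x\to\infty$.

To my knowledge these are the best results to date. The sequel [DHHL2] treats a different question, the environment conditioned on a bounded passage time.

### New results

**Theorem 1.** *If $\sum a_k<\infty$, then a.s. $\sup_{t\le s}\rho_t<\infty$ for every $s$, and $T_t(0,\partial B(n))\to\rho_t$ locally uniformly in $t$.*

Thus times at which the finiteness of $\rho_t$ differs from its almost sure behaviour exist **if and only if** $\sum a_k=\infty$.

For the divergent case, define
$$b_n=\frac{4\log2}{3}\sum_{2\le k\le\frac34\log_2n}a_k,\qquad G_t(n)=\frac{T_t(0,\partial B(n))}{b_n}.$$
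Let $\gamma$ be the $\mathrm{CLE}_6$ nesting rate function of Miller, Watson and Wilson [MWW]:
$$\gamma(\nu)=\sup_{\lambda<5/48}\Big\{\lambda+\nu\log\Big(2\cos\big(\tfrac\pi3\sqrt{1+12\lambda}\big)\Big)\Big\},\qquad \nu\ge0.$$
It is continuous, convex and superlinear. It satisfies $\gamma(0)=5/48$ and vanishes only at $\nu_0=1/(2\sqrt3\pi)$. The unique solution of $\gamma(\nu)=3/4$ is
$$\nu_*=\min_{y>0}\frac{10+y^2}{12\log(2\cosh(\pi y/3))}\approx0.503.$$

**Theorem 2.** *Suppose $\sum a_k=\infty$.*

*(a) A.s., $G_0(n)\to1/(2\sqrt3\pi)$.*

*(b) For each $\nu\in[0,\nu_*)$, a.s.*
$$\dim_H\{t:G_t(n)\to\nu\}=1-\tfrac43\gamma(\nu).$$
*The same formula holds for $\{t:\liminf_nG_t(n)\le\nu\}$ if $\nu\le\nu_0$, and for $\{t:\limsup_nG_t(n)\ge\nu\}$ if $\nu\ge\nu_0$.*

*(c) A.s., $\max_{t\in[0,1]}G_t(n)\to\nu_*$.*

The value $31/36$ is therefore the endpoint $\nu=0$ of a spectrum that does not depend on $F$.

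For $y>0$, let
$$I(y)=\inf\Big\{\int_0^1\gamma(g(s))\,ds:\ g:[0,1]\to[0,\nu_0]\text{ a step function},\ \int_0^1\frac{g(s)}s\,ds\le y\Big\}.$$

**Theorem 3.** *If $ka_k\to\theta\in(0,\infty)$, then for each $x>0$, a.s.*
$$\lim_{s\to\infty}\overline{\dim}_M\{t\in[0,s]:\rho_t\le x\}=1-\frac43\,I\Big(\frac{3x}{4\theta\log2}\Big).$$

**Method.** The loss $k^{7/8}$ in [DHHL] comes from a stretched exponential tail bound for annulus passage times. We use only their tightness. Applied at many scales around each site, tightness gives a cheap circuit around every site at every time. Each closed site of a Bernoulli geodesic can then be bypassed. Bypassing by circuits goes back to Cox and Durrett [CD], and comparison with Bernoulli weights is the theme of [DHL].

Theorem 1 is proved in Section 3. Sections 4–6 make the comparison asymptotically exact, simultaneously for all times. Sections 7–9 deduce Theorems 2 and 3.

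## 2. Notation and cited results

Distances are in the sup norm. A site is *$p$-open* if $\omega_v\le p$, and *$p$-closed* otherwise. We omit $p$ when $p=1/2$, so open sites are those of weight zero.

Let $A(r,s)=B(s)\setminus B(r)$. A *crossing* of $A(r,s)$ is a path in it from a neighbour of $B(r)$ to a neighbour of $B(s)^c$. For $0\le u<v$, define

* $T[u,v]$, the least total weight of a crossing of $A(e^u,e^v)$;
* $D[u,v]$, the least number of closed sites on such a crossing.

Both are zero if the annulus is empty. Write $D_t(u)=D_t[0,u]$. For an event $E$, let $E^t$ be the event that $E$ holds at time $t$. Note that $T_t(0,\partial B(n))-T_t[0,\log n]$ is a.s. bounded uniformly in $n$ and $t\in[0,1]$.

Set
$$\varphi(u)=F^{-1}\big(\tfrac12+\tfrac14e^{-3u/4}\big),\qquad \Phi(u)=\int_0^u\varphi(v)\,dv.$$
The function $\varphi$ is positive and nonincreasing, and equals $a_k$ at $u=\frac43(k-2)\log2$. Hence $\Phi(\log n)=b_n+O(1)$.

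We use the RSW, Harris–FKG and BK inequalities, and the following results.

**(P1) Duality** (see [Y1, Proposition 2.4]). $D[u,v]$ is the maximal number of disjoint closed circuits around the origin in $A(e^u,e^v)$. The analogous statement holds in rectangles, with transversal closed crossings in place of circuits.

**(P2) Arm estimates** [K, LSW, SW, N]. Let $\pi_1(r,s)$ and $\pi_4(r,s)$ be the probabilities of one open arm and of four alternating arms across $A(r,s)$. They are quasi-multiplicative, with exponents $5/48$ and $5/4$. Six alternating arms have exponent $35/12$. In a half-plane, two and three disjoint arms of any prescribed colours have exponents $1$ and $2$. Here exponent $\alpha$ means probability $(r/s)^{\alpha+o(1)}$ as $s/r\to\infty$.

At parameter $p$, the probabilities $\pi_1$ and $\pi_4$ change by bounded factors as long as $s\le L(p)=|p-\frac12|^{-4/3+o(1)}$. We also use Kesten's arm separation theorem: at constant cost in probability, four alternating arms can be made to land in prescribed macroscopic arcs, and can then be extended along disjoint macroscopic tubes.

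**(P3) Tightness** [DHHL, Corollary 3.2 and Section 3.1.2]. Let $\mathsf C_i$ be the least weight of a circuit around the origin in $A(2^i,2^{i+1})$. Then $(\mathsf C_i/F^{-1}(q_i))_i$ is tight for a sequence $q_i=\frac12+(3/2)^{-3i/4+o(i)}$. In particular, $(\mathsf C_i/\varphi(i/3))_i$ is tight.

**(P4) Noise** [TV, Theorem 1.4 and Proposition 3.2]. Resample each site with probability $s\in(0,1]$. A time lag $t$ corresponds to $s=1-e^{-t}$. Let $Q_s(E)$ be the probability that $E$ holds both before and after resampling.

There is a nonincreasing function $\Lambda(s)=s^{-4/3+o(1)}$ with the following property. For $j\in\{1,4\}$ and $\Lambda(s)\le r\le r'$, the $j$-arm event $E$ in $A(r,r')$ satisfies $Q_s(E)\le C\pi_j(r,r')^2$.

Moreover, for any event $E$ depending on the colours of finitely many sites,
$$Q_s(E)-\mathbb P(E)^2\le\int_s^1\sum_xQ_{s'}(x\text{ is pivotal for }E)\,ds'.\tag{2.1}$$

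**(P5) Nesting.** Consider Euclidean annuli in the equilateral embedding, with radii in ratio $e^m$. As the inner radius grows, the least number of closed sites on a crossing converges in law to $N_m$ [Y1, Proposition 2.4 and Section 3.1]. Here $N_m$ is the number of $\mathrm{CLE}_6$ loops in the unit disc surrounding the concentric disc of radius $e^{-m}$.

The decrements of the log conformal radii of these loops are i.i.d., with moment generating function $1/(2\cos(\frac\pi3\sqrt{1+12\lambda}))$ [SSW]. The theorems of Koebe and Cramér then give the following (see [MWW]). The probability of $\{N_m\le\nu m\}$ for $0<\nu\le\nu_0$, and of $\{N_m\ge\nu m\}$ for $\nu\ge\nu_0$, is $e^{-\gamma(\nu)m+o(m)}$. Also,
$$\tfrac1m\log\mathbb Ee^{\lambda N_m}\to\Psi(\lambda):=\sup_{\nu\ge0}(\lambda\nu-\gamma(\nu)),\qquad\lambda\in\mathbb R.$$

We also need three elementary facts.

**(E1)** If measures $\alpha,\beta$ on $[0,u]$ satisfy $\alpha[0,v]\le\beta[0,v]$ for all $v\le u$, then $\int\varphi\,d\alpha\le\int\varphi\,d\beta$. Indeed, the superlevel sets of $\varphi$ are initial intervals.

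**(E2)** If $E$ depends on $k$ labels, then $\mathbb P(\bigcup_{t\le1}E^t)\le(1+k)\mathbb P(E)$. Indeed, given the clocks, each configuration visited has the stationary law, and the expected number of rings is $k$.

**(E3)** Take $n$ independent events whose average probability tends to $0$ as $n\to\infty$. For all $\varepsilon,K>0$, the probability that more than $\varepsilon n$ of them occur is eventually at most $e^{-Kn}$. This is the exponential Markov inequality.

By stationarity we work with $t\in[0,1]$ unless stated otherwise.

## 3. Bounds at all times, and proof of Theorem 1

For an integer $j\ge5$, put $r=e^j$ and consider five rectangles: $[-2r,2r]\times[3r/2,2r]$, its three rotations by right angles about the origin, and $[r/2,8r]\times[-r/4,r/4]$. A *$j$-net* is a union of long-direction crossings of these five rectangles. It is connected, contains a circuit around the origin in $A(e^j,e^{j+1})$, and meets every $(j+1)$-net.

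Let $W_j$ be the sum of the least weights of the five crossings.

For each of the five rectangles $\mathsf R$, form $\mathsf R'$ by extending both ends by $r/8$ and removing a strip of width $r/8$ along both long sides. Let $X_j$ be the sum, over the five rectangles $\mathsf R'$, of the least number of closed sites on a long crossing. Then some $j$-net has at most $X_j$ closed sites.

For $0\le j<5$, take the $j$-net to be $B(9e^j)$, with $W_j$ its weight and $X_j$ its cardinality.

Let $[u_i,v_i]\subset[u,v]$ be nonoverlapping intervals of length at least $2$, with all endpoints integers. Put
$$S=\{u,\dots,v-1\}\setminus\bigcup_i[u_i+1,v_i-2].$$
A crossing of $A(e^{u_i},e^{v_i})$ meets the nets with indices $u_i$ and $v_i-1$. Therefore
$$0\le D[u,v]-\sum_iD[u_i,v_i]\le\sum_{j\in S}X_j,\qquad
0\le T[u,v]-\sum_iT[u_i,v_i]\le\sum_{j\in S}W_j.\tag{3.1}$$

**Lemma 3.1.** *For each $\lambda>0$ there is $K_\lambda<\infty$ such that $\mathbb E\exp(\lambda\sum_{j\in S}X_j)\le K_\lambda^{|S|}$ for every finite $S$.*

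*Proof.* Fix an integer $h$, and suppose $r=e^j\ge h$. Cut the long midline of a rectangle $\mathsf R'$ into $h$ equal segments. Each transversal closed crossing contains an arm from one of these segments to distance $r/10$. For a given segment, such an arm has probability at most $Ch^{-c}$.

By BK, the probability of $k$ disjoint transversal closed crossings is at most $(k+1)^h(Ch^{-c})^k$. Since $h$ is arbitrary, (P1) gives $\sup_j\mathbb Ee^{\lambda X_j}<\infty$ for all $\lambda$.

The variable $X_j$ depends only on $A(e^j/4,9e^j)$. So the $X_j$ with $j$ in one residue class modulo $4$ are independent, and Hölder's inequality finishes the proof. ∎

**Lemma 3.2.** *For each $\varepsilon>0$ there is a constant $C_\varepsilon\ge1$ such that a.s., for all large $n$, all $t\in[0,1]$ and all $S\subset\{0,\dots,n\}$,*
$$\sum_{j\in S}X_j(t)\le C_\varepsilon|S|+\varepsilon n.$$

*Proof.* Take $\lambda=4/\varepsilon$ and $C_\varepsilon\ge\lambda^{-1}\log K_\lambda$. For fixed $S$ and $t$, the inequality fails with probability at most $e^{-4n}$. By (E2), it fails for some $S$ and $t$ with probability at most $C2^ne^{2n}e^{-4n}$, which is summable. ∎

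**Lemma 3.3.** *There is a constant $M$ such that a.s., for all large $j$ and all $t\in[0,1]$,*
$$W_j(t)\le M\varphi(j/6)X_j(t).$$

*Proof.* By (P3), choose $M$ so that $\mathbb P(\mathsf C_i>M\varphi(i/3))\le e^{-12}$ for all large $i$.

For a site $v$, the annuli $v+A(2^i,2^{i+1})$ with $j/2\le i\le j$ are disjoint. Hence, except with probability at most $e^{-6j}$, the site $v$ is surrounded by a self-avoiding circuit $C_v$ of diameter at most $2^{j+2}$ and weight at most $M\varphi(j/6)$.

A union bound over $v\in B(9e^j)$, together with (E2), costs a factor $Ce^{4j}$. So a.s., for all large $j$, these circuits exist for all such $v$ at all times in $[0,1]$.

Fix a time. Let $\Gamma$ be a long crossing of $\mathsf R'$ with the least possible number $k$ of closed sites. Among the circuits $C_v$ of these $k$ sites, keep those whose interiors are maximal under inclusion. Two kept circuits with intersecting interiors share a site, because disjoint Jordan curves have disjoint or nested interiors.

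For $z\in\Gamma$, let $\Sigma_z$ be a kept circuit surrounding $z$, if there is one. Otherwise $z$ is open, and we put $\Sigma_z=\{z\}$. For consecutive sites $z,z'$ of $\Gamma$, the set $\Sigma_z\cup\Sigma_{z'}$ is connected:

* If neither site is surrounded, the two sites are adjacent.
* If only $z$ is surrounded, then $z'\in\Sigma_z$.
* If both are surrounded, the two interiors intersect.

Thus $\bigcup_{z\in\Gamma}\Sigma_z$ is connected, and its weight is at most $kM\varphi(j/6)$. Each $\Sigma_z$ lies within distance $2^{j+2}=o(e^j)$ of $z$. So the union contains a long crossing of $\mathsf R$. Sum over the five rectangles. ∎

**Proof of Theorem 1.** By Lemma 3.2, a.s. $\sum_{j\le n}X_j(t)\le Cn$ for all large $n$ and all $t\in[0,1]$. Lemma 3.3 and summation by parts give, for large $n$,
$$\sup_{t\le1}\sum_{j\ge n}W_j(t)\le CM\Big(n\varphi(n/6)+\sum_{j>n}\varphi(j/6)\Big).$$
If $\sum a_k<\infty$, then $\varphi$ is integrable and nonincreasing, so the right side tends to $0$.

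The union of optimal $j$-nets over $j\ge n$ is infinite and connected. It meets every path from $0$ to $\partial B(n')$ when $n'\ge e^{n+1}$. Hence
$$0\le\rho_t-T_t(0,\partial B(n'))\le\sum_{j\ge n}W_j(t).$$
Finally, $T_t(0,\partial B(n'))$ takes finitely many values for $t\in[0,1]$, all finite. ∎

## 4. Stability and noise sensitivity of $D$

Fix integers $m\ge2$ and $J\ge1$. Put $r=e^u$, $A=A(r,e^mr)$ and $f=\min(D[u,u+m],J)$. A site is *pivotal* if changing its colour changes $f$. The analysis below follows Kesten's method; see [N, Y2] for related static estimates.

**Lemma 4.1.** *Fix $\delta\in(0,3/4)$, and let $r\to\infty$.*

*(i) Uniformly for $\frac12\le p\le\frac12+r^{-3/4-\delta}$, we have $\sum_x\mathbb P_p(x\text{ pivotal})\le r^{3/4+o(1)}$.*

*(ii) For large $r$, every event $E$ determined by $f$, and every $t\ge r^{-3/4+\delta}$,*
$$\mathbb P(E^0\cap E^t)\le\mathbb P(E)^2+r^{-\delta/10}.$$

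*Proof.* Let $x$ be pivotal, and make it closed. Some optimal self-avoiding crossing $\Gamma$ then passes through $x$ and has $k\le J$ closed sites. By (P1), there are $k$ disjoint closed circuits around the origin in $A$. Each meets $\Gamma$ exactly once. One of them passes through $x$ and separates the two halves of $\Gamma$.

Let $d$ be the distance from $x$ to $A^c$. Let $h$ be the larger of $d$ and the distance from $x$ to the nearest of the eight corners of $A$. Truncate both at $r/2$. The number of sites with given dyadic orders of $d$ and $h$ is $O(dh)$. Pivotality implies three events:

1. Every concentric subannulus of $x+A(1,d/2)$ that avoids a certain set of at most $J$ radii has four alternating arms.
2. Two disjoint closed arms cross $x+A(d,r/2)$ inside $A$.
3. Every concentric subannulus of $x+A(d,r/2)$ that avoids a certain set of at most $J$ radii has an open arm.

Summing over the dyadic scales of the excluded radii costs a power of $\log r$. By (P2), events 1 and 3 therefore have $\mathbb P_p$-probabilities at most $r^{o(1)}d^{-5/4}$ and $r^{o(1)}(d/r)^{1/10}$.

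If $h\ge10d$, the arms in event 2 stay in a half-plane up to distance $h/2$. Closed arms become less likely as $p$ increases. So event 2 has probability at most $r^{o(1)}d/h$.

Events 2 and 3 are negatively correlated by Harris–FKG, and they involve different sites from event 1. Summing over $x$ gives
$$\sum_x\mathbb P_p(x\text{ pivotal})\le r^{o(1)}\max_{d\le r}d^{3/4}(d/r)^{1/10},$$
which proves (i).

For (ii), let $s\in[1/r,1]$ and $\Lambda=\Lambda(s)$. Require event 1 in both configurations, and events 2 and 3 only in the first. Split the annulus in event 1 at $\Lambda$ and at the at most $2J$ excluded scales. Use (P2) below $\Lambda$ and (P4) above it. This gives
$$Q_s(\text{event 1})\le r^{o(1)}d^{-5/4}\min(1,\Lambda/d)^{5/4}.$$
Consequently
$$\sum_xQ_s(x\text{ pivotal})\le r^{o(1)}\Lambda^{3/4}(\Lambda/r)^{1/10}=r^{-1/10+o(1)}s^{-17/15}.$$
A site pivotal for $E$ is pivotal for $f$. Apply (2.1), integrating from $1-e^{-t}\ge\frac12r^{-3/4+\delta}$. The covariance is at most $r^{-2\delta/15+o(1)}$, which proves (ii). ∎

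## 5. Cheap bridges between large clusters

Given $r$ and $\delta\in(0,3/4)$, call a site *cheap* if $\frac12<\omega_v\le\frac12+r^{-3/4+\delta}$. A *bridge* between two open clusters is a cheap site adjacent to both.

**Lemma 5.1.** *Fix $\delta$, $R\ge1$ and $\eta,\beta\in(0,1)$. There is $\varepsilon>0$ such that, for all large $r$, the following holds with probability at least $1-\beta$. Any two distinct open clusters of diameter at least $\eta r$ that both meet a box $w+B(\varepsilon r)$, with $w\in B(Rr)$, have a bridge.*

*Proof.* Suppose a pair of clusters has no bridge. At many scales $\ell$, a local resampling produces a pair of large clusters whose set of bridges has diameter of order $\ell$. There are too few large clusters for this to be likely at many scales. We make this precise in four steps.

*Step 1: regular annuli.* Call the annulus $z+A(\ell,K\ell/4)$ *irregular* if it is crossed by at least six interfaces, or if two crossing interfaces end on its inner boundary within distance $\zeta\ell$ of each other.

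The first event has probability at most $K^{-35/12+o(1)}$. For the second, an endpoint within $\zeta^{1/4}\ell$ of a corner has probability $O(\zeta^c)$, by the one-arm bound. Elsewhere, two close endpoints force three half-plane arms from scale $\zeta\ell$ to scale $\zeta^{1/4}\ell$, at one of $O(1/\zeta)$ positions. This has probability $O(\zeta^{-1}(\zeta^{3/4})^{3/2})=O(\zeta^{1/8})$.

Fix $K>16$ large, and then $\zeta$ small, so that irregularity has probability at most $K^{-5/2}$ for all large $\ell$.

Let $N$ be a large integer. Put $\ell_i=\eta rK^{-i}/10$ for $1\le i\le N$, and define $\varepsilon$ by $\varepsilon r=\ell_N/4$. Let $\mathcal G_i$ be a grid of mesh $\lfloor\ell_i/4\rfloor$ in $B(2Rr)$.

For $z_N\in\mathcal G_N$, let $z_i$ be a nearest point of $\mathcal G_i$. The $N$ annuli $z_i+A(\ell_i,K\ell_i/4)$ are disjoint and nested. Let $\mathcal R$ be the event that, for every $z_N$, at least $N/10$ of them are regular. Then
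$$\mathbb P(\mathcal R^c)\le CK^{2N}2^NK^{-9N/4}=C(2K^{-1/4})^N.\tag{5.1}$$
All constants in this proof are independent of $N$, provided $r$ is large in terms of $N$.

*Step 2: faces.* Fix one such annulus, with centre $z$ and inner radius $\ell$. Reveal its outer boundary, and explore every interface starting there until it leaves the annulus.

Suppose that the annulus is regular and that exactly four interfaces cross it, ending at $x_1,\dots,x_4$ in cyclic order. Let $U$ be the component of unexplored sites containing $z+B(\ell)$. Its boundary consists of four explored paths, alternately open and closed, with the $k$-th joining $x_k$ to $x_{k+1}$. These are the *faces* of [GPS2]. Given $U$ and all labels outside $U$, the labels in $U$ are i.i.d. uniform.

Call a site of $z+B(\ell/4)$ *special* if it is cheap and is joined inside $U$ to each face by a path of that face's colour. We claim that there are $c,\xi>0$ such that, conditionally on $U$ and the labels outside it,
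$$\mathbb P(\text{two special sites are at distance}>\xi\ell)\ge c.\tag{5.2}$$

*Step 3: proof of (5.2).* Let $Y$ be the number of special sites. Put $\mu=r^{-3/4+\delta}\ell^2\pi_4(1,\ell)$, which tends to infinity with $r$.

Complete the configuration in $U$ by an independent one outside. Fix $y\in z+B(\ell/4)$. By arm separation and RSW, with probability at least $c(\zeta)\pi_4(1,\ell)$, the site $y$ has four alternating arms that continue along disjoint tubes as follows. The $k$-th arm has the colour of face $k$ and leaves $z+B(\ell)$ through the arc $(x_k,x_{k+1})$. It then turns around $x_k$ outside the box, at distance between $\zeta\ell/8$ and $\zeta\ell/4$ from $x_k$, until it returns to the box.

Such an arm must leave $U$, and it first does so through face $k$. The label of $y$ is independent of the arms. Hence $\mathbb EY\ge c\mu$.

Two sites at distance $k$ both have the required arms with probability at most
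$$C\pi_4(1,k)^2\pi_4(k,\ell)\le C\pi_4(1,\ell)^2(\ell/k)^{3/2}.$$
Let $Y_\xi$ count ordered pairs of special sites, possibly equal, at distance at most $\xi\ell$. Summing over pairs gives
$$\mathbb EY_\xi\le C\mu+C\xi^{1/2}\mu^2\qquad(0<\xi\le1).$$
Since $Y_1=Y^2$, the Paley–Zygmund inequality gives $\mathbb P(Y\ge c\mu/2)\ge c'$. For small $\xi$ and large $r$, Markov's inequality gives $\mathbb P(Y_\xi\ge c^2\mu^2/4)\le c'/2$. So $Y^2>Y_\xi$ with probability at least $c'/2$. This proves (5.2).

*Step 4: counting.* For $z\in\mathcal G_i$, let $\mathcal A_{i,z}$ be the event that the situation of Step 2 occurs with $\ell=\ell_i$, and that in addition:

* the open clusters $O,O'$ of the two open faces, in the complement of $U$, are distinct and have diameter at least $\eta r/2$;
* no cheap site outside $U$ is adjacent to both $O$ and $O'$.

This event is determined by $U$ and the labels outside $U$.

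Let $\mathcal B_{i,z}$ be the event that two distinct open clusters of diameter at least $\eta r/2$ have a set of bridges that is contained in $z+B(K\ell_i)$ and has diameter greater than $\xi\ell_i$.

Suppose that $\mathcal A_{i,z}$ and the event in (5.2) both occur. The closed faces are then joined by a closed path in $U$. So the full clusters of $O$ and $O'$ are distinct, and they agree with $O$ and $O'$ outside $U$. All their bridges lie in or next to $U$, and the special sites are bridges. Thus $\mathcal B_{i,z}$ occurs. It follows that
$$\mathbb P(\mathcal B_{i,z})\ge c\,\mathbb P(\mathcal A_{i,z}).$$

A given pair of clusters witnesses $\mathcal B_{i,z}$ for at most $C(K,\xi)$ pairs $(i,z)$. Indeed, its set of bridges determines $\ell_i$ up to a bounded factor, and then $z$ up to boundedly many choices. The number of open clusters of diameter at least $\eta r/2$ meeting $B(3Rr)$ has bounded second moment, by RSW and BK. Therefore
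$$\sum_{i,z}\mathbb P(\mathcal A_{i,z})\le c^{-1}\sum_{i,z}\mathbb P(\mathcal B_{i,z})\le C.\tag{5.3}$$

Now suppose that $\mathcal R$ occurs and that two clusters violate the conclusion of the lemma at $w$. Take $z_N\in\mathcal G_N$ nearest to $w$. Both clusters cross all $N$ associated annuli, so each regular one is crossed by exactly four interfaces.

In such an annulus, each of the two clusters meets both $U$ and its complement, so each contains one open face. Their parts outside $U$ are exactly $O$ and $O'$. Since $U$ has diameter at most $\eta r/20$, the event $\mathcal A_{i,z_i}$ occurs.

Thus at least $N/10$ of the events $\mathcal A_{i,z}$ occur. By (5.1) and (5.3), the conclusion fails with probability at most $C(2K^{-1/4})^N+C/N$. Take $N$ large. ∎

**Lemma 5.2.** *Fix an integer $m\ge5$ and $\delta\in(0,1)$. With probability tending to $1$ as $u\to\infty$,*
$$T[u,u+m]\ge\varphi((1+\delta)u)\,D[u,u+m],\qquad
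T[u+1,u+m-1]\le\varphi((1-\delta)u)\,D[u,u+m].\tag{5.4}$$

*Proof.* Put $r=e^u$ and $D=D[u,u+m]$. By (3.1) and Lemma 3.1, these variables are tight. So it suffices to work on $\{D<J\}$ for a fixed $J$.

Let $p=\frac12+\frac14r^{-3(1+\delta)/4}$. By Russo's formula and Lemma 4.1(i), replacing "closed" by "$p$-closed" changes $\min(D,J)$ with probability at most $(p-\frac12)r^{3/4+o(1)}$, which tends to $0$. Every $p$-closed site has weight at least $\varphi((1+\delta)u)$. This proves the first inequality.

For the second, use Lemma 5.1 with $R=e^m$ and with $\delta/2$ in place of $\delta$. For large $r$, cheap sites then have weight at most $\varphi((1-\delta)u)$.

Fix $\beta>0$. Set $\eta_0=1/(10(J+2))$. Recursively choose $\eta_{i+1}<\eta_i$ so that $(J+2)\eta_{i+1}$ is at most the $\varepsilon$ that Lemma 5.1 gives for $\eta_i$ and $\beta$. For large $r$, the conclusion of that lemma holds for all $0\le i\le J+1$ with probability at least $1-(J+2)\beta$.

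An optimal crossing for $D$ has at most $D+1$ maximal open segments. So for some $i\le J+1$, none has diameter in $[\eta_{i+1}r,\eta_ir)$. Call a segment *long* if its diameter is at least $\eta_ir$.

For large $r$, consecutive long segments are within distance $(J+2)\eta_{i+1}r$ of each other. Their clusters therefore coincide or have a bridge. The first and last long segments come within $r/10$ of the two ends of the crossing.

We obtain a path from $B(er)$ to the complement of $B(e^{m-1}r)$ with at most $D$ closed sites, all of them cheap. Since $\beta$ is arbitrary, the second inequality follows. ∎

## 6. Exact comparison at all times

**Proposition 6.1.** *Almost surely, the following hold uniformly over times in $[0,1]$.*

*(i) If $\sum a_k=\infty$, then*
$$T_t[0,u]=\int_0^u\varphi(v)\,dD_t(v)+o(\Phi(u)).$$

*(ii) If $u\varphi(u)\to\vartheta\in(0,\infty)$, then $W_j(t)\to0$. Moreover, for each fixed integer $i\ge1$, as $n\to\infty$,*
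$$\frac{\vartheta\,D_t[in,(i+1)n]}{(i+1)n}-o(1)\le T_t[in,(i+1)n]\le\frac{\vartheta\,D_t[in,(i+1)n]}{in}+o(1).$$

*(iii) For each $\sigma>0$, we have $D_t[u,v]-D_s[u,v]=o(n)$, uniformly over integers $0\le u<v\le n$ and times with $|s-t|\le e^{-(3/4+\sigma)n}$.*

*Proof.* Fix $\varepsilon\in(0,1/2)$. Choose $\delta>0$ and an integer $m\ge5$ with $C_\varepsilon(\delta+1/m)\le\varepsilon$. Below, constants in terms such as $O(\varepsilon v)$ do not depend on $\varepsilon$. Terms $O(1)$ may be random and depend on $\varepsilon$, but they do not depend on the time or the scale.

Call $[km,(k+1)m]$ *block $k$*, and write $\Delta_k(t)=D_t[km,(k+1)m]$. The block is *good* at time $t$ if (5.4) holds with $u=km$.

These events depend on disjoint annuli, and their probabilities tend to $1$. By (E3), (E2) and Borel–Cantelli, the number of bad blocks in $[0,v]$ is a.s. $o(v)$, uniformly in $t$.

Let $S(t)$ be the set of integers $j\ge0$ that lie in no interval $[km+2,(k+1)m-3]$ with $k$ good. Then $|S(t)\cap[0,v]|\le4v/m+o(v)$. So Lemma 3.2 gives
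$$\sum_{j\in S(t),\,j\le v}X_j(t)=O(\varepsilon v)+O(1).\tag{6.1}$$
The same bound holds after adding $O(\delta v)+O(m)$ further indices of size $O(v+m)$.

Let $H_t(v)$ be the sum of $\Delta_k(t)$ over the good blocks in $[0,v]$. By (3.1) and (6.1),
$$H_t(v')=D_t(v)+O(\varepsilon v)+O(1)\qquad\text{whenever }|v'-v|\le2\delta v+m.\tag{6.2}$$

(i) Apply (3.1) to the intervals $[km+1,(k+1)m-1]$ of the good blocks. With Lemma 3.3, this gives
$$T_t[0,u]\le\sum_{\substack{k\text{ good}\\(k+1)m\le u}}\varphi((1-\delta)km)\Delta_k(t)
+M\sum_{\substack{j\le u\\ j\in S(t)\text{ or }j\ge u-m}}\varphi(j/6)X_j(t)+O(1).$$
The two sums together equal $\int\varphi\,d\alpha$, for a measure $\alpha$ on $[0,u]$ with atoms at the points $(1-\delta)km$ and $j/6$. By (6.1) and (6.2),
$$\alpha[0,v]\le D_t(v)+O(\varepsilon v)+O(1)\qquad(v\le u).$$

In the other direction,
$$T_t[0,u]\ge\sum_{\substack{k\text{ good}\\(1+\delta)(k+1)m\le u}}\varphi((1+\delta)km)\Delta_k(t)=\int\varphi\,d\alpha',$$
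where $\alpha'$ has atoms at the points $(1+\delta)km$. For $v\le u$,
$$\alpha'[0,v]\ge H_t(v/(1+\delta))\ge D_t(v)-O(\varepsilon v)-O(1).$$
By (E1), the error in (i) is $O(\varepsilon\Phi(u))+O(1)$. Since $\Phi(u)\to\infty$ and $\varepsilon$ is arbitrary, (i) follows.

(ii) Lemma 3.2 gives $X_j(t)=o(j)$, so $W_j(t)\to0$ by Lemma 3.3.

Apply the two bounds from part (i) to the good blocks inside $[in,(i+1)n]$. On this interval $\varphi(j/6)=O(1/n)$, so the nets contribute $O(\varepsilon)+o(1)$. The sum of $\Delta_k(t)$ over these blocks differs from $D_t[in,(i+1)n]=O(n)$ by $O(\varepsilon n)+O(1)$. Their coefficients $\varphi((1\pm\delta)km)$ lie between $(1-O(\varepsilon))\vartheta/((i+1)n)$ and $(1+O(\varepsilon))\vartheta/(in)$. This proves (ii).

(iii) Cover $[0,1]$ by $O(e^{(3/4+\sigma)n})$ intervals of length $2e^{-(3/4+\sigma)n}$, so that each admissible pair $s,t$ lies in one of them.

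Fix one such interval, and a block in $[0,n]$. By Lemma 4.1(i), the expected number of changes of $\min(\Delta_k,J)$ during the interval is at most $e^{-\sigma n+o(n)}$. By tightness, the probability that $\Delta_k$ changes tends to $0$, uniformly over these blocks.

By (E3) and Borel–Cantelli, a.s. only $o(n)$ blocks change during any one of the intervals. Apply (3.1) to the unchanged blocks inside $[u,v]$, and use Lemma 3.2. Both $D_s[u,v]$ and $D_t[u,v]$ are then within $O(\varepsilon n)+O(1)$ of the same sum. ∎

## 7. Large deviations

**Lemma 7.1.**

*(i) Let $\nu\ge0$ and $\varepsilon>0$. For every sufficiently large $m$, and then all sufficiently large $u$,*
$$\mathbb P\big(|D[u,u+m]-\nu m|\le\varepsilon m\big)\ge e^{-(\gamma(\nu)+\varepsilon)m}.$$

*(ii) Uniformly over integers $u\ge0$, the events $\{D[u,u+n]\le\nu n\}$ for $0\le\nu\le\nu_0$, and $\{D[u,u+n]\ge\nu n\}$ for $\nu\ge\nu_0$, have probability at most $e^{-\gamma(\nu)n+o(n)}$.*

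*Proof.* The annulus $A(e^u,e^{u+m})$ contains a Euclidean annulus of ratio $e^{m-1}$ and is contained in one of ratio $e^{m+1}$. By (P5), every subsequential limit in law of $D[u,u+m]$, as $u\to\infty$, lies stochastically between $N_{m-1}$ and $N_{m+1}$.

For (i), continuity of $\gamma$ lets us assume $\nu\notin\{0,\nu_0\}$. Subtract two of the tail estimates in (P5), using that $\gamma$ is strictly monotone on each side of $\nu_0$.

For (ii), Lemma 3.1 provides uniform integrability. So for each $\lambda\in\mathbb R$,
$$\limsup_{u\to\infty}\log\mathbb Ee^{\lambda D[u,u+m]}\le m\Psi(\lambda)+o(m).$$
Let $Z$ be the sum of $D$ over $\lfloor n/m\rfloor$ consecutive intervals of length $m$ in $[u,u+n]$. Its terms are independent. Chernoff's bound and convex duality give both claimed estimates for $Z$, up to an error in the rate that vanishes as $m\to\infty$.

By (3.1), $0\le D[u,u+n]-Z\le\sum_{j\in S}X_j$ with $|S|\le2n/m+m$. This proves the lower tail bound. For the upper tail, Lemma 3.1 gives
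$$\mathbb P\Big(\sum_{j\in S}X_j\ge\varepsilon n\Big)\le e^{-\lambda\varepsilon n}K_\lambda^{2n/m+m}.$$
This exponential rate can be made arbitrarily large by choosing first $\lambda$ and then $m$ large. Let $m\to\infty$, and then $\varepsilon\to0$. ∎

## 8. Proof of Theorem 2

Proposition 6.1(i) and (E1) show that a.s., for all $t\in[0,1]$,
$$\liminf_n\frac{D_t(n)}n\le\liminf_nG_t(n)\le\limsup_nG_t(n)\le\limsup_n\frac{D_t(n)}n.\tag{8.1}$$
Lemma 7.1(ii) and Borel–Cantelli give $D_0(n)/n\to\nu_0$. This proves (a).

**Upper bounds.** Let $\nu>\nu_0$ and $0<\varepsilon<\nu-\nu_0$. Cover $[0,1]$ by consecutive intervals of length $h_n=e^{-(3/4+\varepsilon)n}$. Mark an interval if $D_s(n)\ge(\nu-\varepsilon)n$ at its left endpoint $s$. By Lemma 7.1(ii), the number $M_n$ of marked intervals satisfies
$$\mathbb EM_n\le h_n^{-1}e^{-\gamma(\nu-\varepsilon)n+o(n)}.$$
Hence $\sum_nM_nh_n^\alpha<\infty$ a.s. whenever $\alpha>1-\gamma(\nu-\varepsilon)/(3/4+\varepsilon)$.

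By (8.1) and Proposition 6.1(iii), every $t$ with $\limsup G_t(n)\ge\nu$ lies in a marked interval for infinitely many $n$. Letting $\varepsilon\to0$ gives the upper bound in (b) for $\nu>\nu_0$. For $\nu<\nu_0$, mark an interval when $D_s(n)\le(\nu+\varepsilon)n$ instead. For $\nu=\nu_0$ the bound is trivial.

If $\nu>\nu_*$ and $\varepsilon$ is small, we may take $\alpha=0$. Then eventually no interval is marked, so $\sup_{t\le1}D_t(n)\le\nu n$ for large $n$. Proposition 6.1(i) and (E1) now give
$$\limsup_n\max_{t\le1}G_t(n)\le\nu_*.\tag{8.2}$$

**Lower bounds.** We use the second moment method, as in [SS, GPS1]. Fix $\nu\in[0,\nu_*)$. Choose positive integers $u_0<u_1<\cdots$ and numbers $\varepsilon_k\to0$, with $m_k=u_{k+1}-u_k\to\infty$ and $m_k=o(u_k)$, such that the events
$$E_k=\{|D[u_k,u_{k+1}]-\nu m_k|\le\varepsilon_km_k\}$$
satisfy
$$\mathbb P(E_k)\ge e^{-(\gamma(\nu)+\varepsilon_k)m_k},\qquad
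\frac{\mathbb P(E_k^0\cap E_k^t)}{\mathbb P(E_k)^2}\le1+u_k^{-2}\quad\text{for }t\ge e^{-(3/4-\varepsilon_k)u_k}.\tag{8.3}$$

Here is how to make this choice. For each $l\ge2$, take $m^{(l)}\ge l$ from Lemma 7.1(i) with $\varepsilon=1/l$. By that lemma and Lemma 4.1(ii), the pair $(m^{(l)},1/l)$ satisfies (8.3) at all starting points beyond some $U_l\ge l\,m^{(l)}$. Start beyond $U_2$, and keep using the $l$-th pair until $U_{l+1}$ has been passed.

If all the $E_k$ hold at time $t$, then (3.1) and Lemma 3.2 give $D_t(n)/n\to\nu$. By (8.1), $G_t(n)\to\nu$.

Put $Z_n(t)=\prod_{k<n}\mathbf 1_{E_k^t}/\mathbb P(E_k)$. The factors are independent processes, so $\mathbb EZ_n(t)=1$.

In $\mathbb E[Z_n(s)Z_n(t)]$, bound the $k$-th factor by $1+u_k^{-2}$ when (8.3) applies, and by $1/\mathbb P(E_k)$ otherwise. The second case requires $u_{k+1}\le(\frac43+o(1))\log(1/|s-t|)$. Hence, for each $\varepsilon>0$,
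$$\sup_n\mathbb E[Z_n(s)Z_n(t)]\le C|s-t|^{-\frac43\gamma(\nu)-\varepsilon}.$$

Let $0<\alpha<1-\frac43\gamma(\nu)$. The measures $Z_n(t)\,dt$ on $[0,1]$ have mean mass $1$ and bounded expected $\alpha$-energy. Apply the Paley–Zygmund and Markov inequalities. With positive probability, infinitely many of these measures have mass at least $1/2$ and $\alpha$-energy at most a fixed constant.

A weak subsequential limit is then a nonzero measure of finite $\alpha$-energy. It is supported on the closure of $\{t:E_k^t\}$ for every $k$. These closures add only clock rings, of which there are countably many, and the measure has no atoms. So Frostman's energy criterion gives
$$\dim_H\{t\in[0,1]:G_t(n)\to\nu\}\ge\alpha$$
with positive probability.

Since $b_n\to\infty$, this set of times is unchanged if the trajectories of finitely many sites are altered. By Kolmogorov's zero–one law, the bound holds a.s. This proves (b).

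In particular, for every rational $\nu<\nu_*$, some $t\in[0,1]$ has $G_t(n)\to\nu$. Together with (8.2), this proves (c). ∎

## 9. Proof of Theorem 3

Here $u\varphi(u)\to\vartheta:=\frac43\theta\log2$. Put $y=x/\vartheta$ and $\mathcal E=\{t\in[0,1]:\rho_t\le x\}$. The function $I$ is finite and convex, hence continuous on $(0,\infty)$.

**Upper bound.** Fix an integer $q\ge3$ and $\varepsilon>0$. Cover $[0,1]$ by consecutive intervals of length $h_n=e^{-(3/4+\varepsilon)qn}$.

By (3.1) and Proposition 6.1(ii) and (iii), for large $n$ the left endpoint $s$ of any interval meeting $\mathcal E$ satisfies
$$\sum_{i=2}^q\frac{D_s[(i-1)n,in]}{in}\le y+\varepsilon.\tag{9.1}$$
Round $D_s[(i-1)n,in]/n$ up to a multiple of $\varepsilon/q$, truncate it at $\nu_0$, and call the result $g_i$. There are boundedly many possible vectors $(g_i)$. On the event (9.1), we have $\sum g_i/i\le y+2\varepsilon$.

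By independence and Lemma 7.1(ii), a given vector has probability at most $\exp(-n\sum\gamma(g_i)+o(n))$.

Consider the step function equal to $0$ on $[0,2/q)$ and to $g_i$ on $[i/q,(i+1)/q)$ for $2\le i<q$. It is admissible for $I(y+2\varepsilon)$. Hence $\sum\gamma(g_i)\ge qI(y+2\varepsilon)-1$.

By Markov's inequality and Borel–Cantelli, eventually at most $h_n^{-1}e^{-n(qI(y+2\varepsilon)-2)}$ intervals meet $\mathcal E$. Since $\log h_{n+1}/\log h_n\to1$,
$$\overline{\dim}_M\,\mathcal E\le1-\frac{I(y+2\varepsilon)-2/q}{3/4+\varepsilon}.$$
Let $q\to\infty$ and $\varepsilon\to0$. Upper Minkowski dimension is stable under finite unions, so the bound $1-\frac43I(y)$ holds on every interval $[0,s]$.

**Lower bound.** An admissible step function vanishes near $0$. By shrinking it slightly and taking Riemann sums, we find an integer $q$ and a function $g$, equal to $g_i$ on $[i/q,(i+1)/q)$, such that
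$$g_0=0,\qquad \sum_{i=1}^{q-1}\frac{g_i}i<y,$$
and $\int_0^1\gamma(g)$ is as close to $I(y)$ as we wish. Extend $g$ by $0$ on $[1,\infty)$.

Take $\varepsilon\in(0,1/20)$ with $\sum_{i=1}^{q-1}(g_i+\varepsilon)/i<y$. Take $m$ large enough for Lemma 7.1(i) to apply to every $g_i$. Let $n$ be a large multiple of $m$, and put $u=qn$.

For an integer $R>e^{u+1}$, let $H_R$ be the intersection of the following independent events:

* all sites of $B(1)$ are open, and $A(1,e^n)$ has an open crossing;
* for $1\le i<q$, each block $[km,(k+1)m]\subset[in,(i+1)n]$ has $D[km,(k+1)m]\le(g_i+\varepsilon)m$;
* $A(e^u,R)$ has an open crossing.

If $H_R$ holds at time $t$ for every $R$, then joining the pieces by nets gives
$$\rho_t\le\sum_{i=1}^{q-1}T_t[in,(i+1)n]+\sum_{i=1}^q\big(W_{in-1}(t)+W_{in}(t)\big).$$
By Proposition 6.1(ii), a.s. for all large $n$, every such $t\in[0,1]$ belongs to $\mathcal E$.

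We now bound $\kappa(t)=\mathbb P(H_R^0\cap H_R^t)/\mathbb P(H_R)^2$, which factors over the events above. Put $v=\frac43\log(1/t)$.

By (P4) and quasi-multiplicativity, an open crossing of $A(r,r')$ contributes a bounded factor if $r\ge e^{(1+\varepsilon)v}$. Otherwise it contributes at most $C/\pi_1(r,\min(r',e^{(1+\varepsilon)v}))$.

By Lemma 4.1(ii), the blocks starting beyond $(1+\varepsilon)v$ contribute a bounded product. Each other block contributes at most $e^{(\gamma(g_i)+\varepsilon)m}$, by Lemma 7.1(i).

Since $\gamma\le\gamma(0)=5/48$ on $[0,\nu_0]$, these bounds combine to give
$$\kappa(t)\le Ce^{V(v)+3\varepsilon v},\qquad V(v)=\int_0^v\gamma(g(w/u))\,dw,$$
with $C$ independent of $n$, $R$ and $t$. The function $V$ is $5/48$-Lipschitz. So, with $h=e^{-3u/4}$,
$$\kappa(t)\le Ct^{-1/2}\quad(t\le1),\qquad \kappa(t)\le Ce^{V(u)+3\varepsilon u}(h/t)^{1/2}\quad(t\le h).$$

Let $\mu_R(dt)=\mathbf 1_{H_R^t}\,dt/\mathbb P(H_R)$ on $[0,1]$. By the Paley–Zygmund and Markov inequalities, the following holds with probability at least some $c>0$ independent of $n$ and $R$. The measure $\mu_R$ has mass at least $1/2$, its $\frac14$-energy is at most $C'$, and
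$$\mu_R^{\otimes2}\{|s-t|<h\}\le C'he^{V(u)+3\varepsilon u}.$$

With probability at least $c$, this holds for infinitely many $R$. A weak subsequential limit $\mu$ then satisfies the same bounds. As in Section 8, $\mu$ has no atoms and is carried by the times at which all the $H_R$ hold. By Cauchy–Schwarz, it charges at least $c'h^{-1}e^{-V(u)-3\varepsilon u}$ of the intervals $[lh,(l+1)h)$.

With probability at least $c$, this happens for infinitely many $n$. Since $V(u)=u\int_0^1\gamma(g)$, we obtain
$$\mathbb P\Big(\overline{\dim}_M\,\mathcal E\ge1-\frac43\int_0^1\gamma(g)-4\varepsilon\Big)\ge c.$$
The unit time shift is mixing, so a.s. the same bound holds on some unit interval. Letting $\varepsilon\to0$ and $\int_0^1\gamma(g)\to I(y)$ completes the proof. ∎
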